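\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem*{theoremN}{Theorem}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{de}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand\bC{{\mathbb C}}
\newcommand\bS{{\mathbb S}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\fk{{\mathfrak k}}
\newcommand\ad{{\mathrm{ad}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\define}[1]{{\em #1}}

\title{Connected compact quantum groups are (almost)\\ products of simple ones}
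\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the structure theorem for compact connected groups to all connected compact quantum groups. Modulo its center, such a quantum group has a normal subgroup with abelian quotient that is, in a unique way, a direct product of simple compact quantum groups. The abelian quotient is trivial if there are no non-trivial one-dimensional representations. In that case we also determine exactly which fusion rules force simplicity, and we answer two questions of Chirvasitu.
\end{abstract}

\tableofcontents

\section*{Introduction}

The quantum groups considered here are the compact ones of Woronowicz \cite{Wor}. We handle them through the CQG algebras of \cite{DK}: a compact quantum group $G$ is given by a Hopf $*$-algebra $\cO(G)$, thought of as its algebra of representative functions. Compact groups correspond to the commutative CQG algebras, and duals of discrete groups to the cocommutative ones.

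Simple compact Lie groups owe their central position to a structure theorem: the quotient of any compact connected group by its center is a direct product of them \cite[Theorem 9.24]{HM}. Wang introduced simple compact quantum groups in \cite{W1} with a parallel theory in mind. The first two goals of his program, as set out in \cite[\S1]{W2}, are to construct and classify the simple objects, and to understand general compact quantum groups in terms of them.

A good deal is known about examples. Wang proved simplicity, up to finite centers, for deformations of simple compact Lie groups, for free orthogonal quantum groups and for quantum automorphism groups \cite{W1}. Chirvasitu showed that free unitary groups are simple modulo their centers \cite{C1}, and extended this to quantum groups with free fusion semirings and to free products \cite{C2}. These proofs go family by family and rely on explicit fusion rules. On the general side there are theories of centers \cite{C2,Pat}, of identity components \cite{CDPR} and of restriction to normal subgroups \cite{DKSS}. To our knowledge, however, there has been no theorem reducing general compact quantum groups to simple ones. We prove one for all connected compact quantum groups (the terms are defined in Section~\ref{se.prel}).

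\begin{theoremN}
Let $G$ be a connected compact quantum group with center $Z(G)$. Then $G/Z(G)$ has a canonical normal subgroup which is a direct product of simple compact quantum groups, and the quotient by this subgroup is an ordinary compact connected abelian group. The simple factors are unique. If $G$ has no non-trivial one-dimensional representations, then $G/Z(G)$ is itself a direct product of connected simple compact quantum groups.
\end{theoremN}

No assumption of finite generation, coamenability or Kac type is made. The abelian quotient is trivial for classical groups, but Example~\ref{ex.torus} shows that it is needed in general.

The paper \cite{C1} closes by asking whether normality, or at least simplicity, can be read off from fusion rules. Both answers are negative even for connected matrix quantum groups, since $SO(3)\times SO(3)$ has simple deformations (Example~\ref{ex.twist}). The analogous phenomenon for finite groups is due to Galindo and Natale \cite{GaN}. The structure theorem shows that the fusion rules of a product are the only source of such behavior.

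\begin{theoremN}
Let $G$ be a connected simple compact quantum group with no non-trivial one-dimensional representations. Then every compact quantum group with the fusion semiring of $G$ is simple if and only if that semiring is not a non-trivial tensor product.
\end{theoremN}

Two facts drive the proof. First, for any normal subgroup $N$ of $G$, the coefficients of the conjugation action of $G$ on $N$ commute with $\cO(G/N)$ (Lemma~\ref{lem.commute}). When $N$ has trivial center, the failure of $N$ to be a direct factor is therefore measured by an ordinary compact group. Second, a maximum principle shows that semisimple Lie algebras have no non-trivial unitary actions on representation categories (Lemma~\ref{lem.rigid}). This forces the compact group in question to be abelian.

Section~\ref{se.prel} collects the background. Section~\ref{se.main} contains the precise statements and their proofs, followed by the applications and examples.

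\section{Preliminaries}\label{se.prel}

Our references for CQG algebras and their representations are \cite{DK,NT}. We write $\Delta(a)=a_1\otimes a_2$, $\varepsilon$ and $S$ for the structure maps. In expressions such as `ad-invariant subalgebra' or `central subalgebra', a subalgebra of a CQG algebra is understood to be a CQG subalgebra, that is, a Hopf $*$-subalgebra.

\subsection{Representations and products}

Let $A=\cO(G)$. A \define{representation} of $G$ is a finite-dimensional right $A$-comodule $X$. It can be given an inner product for which its matrix of coefficients $u^X=(u_{ij})\in\End(X)\otimes A$ is unitary, so that $(u^X)^*=(\id\otimes S)(u^X)$. The tensor product has matrix $u^X_{13}u^Y_{23}$. We write $\ol X$ for the dual comodule, with colinear evaluation $\ol X\otimes X\to\bC$, and $Y\le X$ if $Y$ embeds in $X$. The space $\Hom(X,Y)\cong Y\otimes\ol X$ of all linear maps is a comodule under
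\begin{equation}\label{eq.alpha}
\alpha(f)=u^Y(f\otimes 1)(u^X)^*.
\end{equation}
The coaction $\alpha$ respects composition and adjoints. Its fixed vectors form the space $\Hom_G(X,Y)$ of intertwiners.

We say that $X$ is \define{over} $C\subseteq A$ if its coefficients lie in $C$. This sets up a bijection between CQG subalgebras and sets of irreducibles that contain the trivial one and are closed under duals and under taking constituents of tensor products. The \define{fusion semiring} $R_+(G)$ consists of the isomorphism classes of representations, with the operations $\oplus$ and $\otimes$.

The \define{direct product} $\prod_{i\in I}G_i$ has as its CQG algebra $\bigotimes_{i\in I}\cO(G_i)$, the union of the finite tensor products. Its irreducibles are the products $\bigotimes X_i$ of irreducibles of the factors, almost all of them trivial.

\begin{lemma}\label{lem.inj}
(a) A morphism of CQG algebras is injective if no non-trivial irreducible comodule acquires a non-zero fixed vector when corestricted along it.

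(b) If $C,D\subseteq A$ are commuting CQG subalgebras with $C\cap D=\bC$, then multiplication $C\otimes D\to CD$ is an isomorphism.
\end{lemma}
\begin{proof}
A morphism as in (a) preserves the Haar states, and these are faithful on CQG algebras. For (b), let $X$ and $Y$ be irreducibles over $C$ and $D$. If the $A$-comodule $X\otimes Y$ has a non-zero fixed vector, then $Y\cong\ol X$ is over $C\cap D$, so both are trivial. Thus (a) applies.
\end{proof}

In the situation of (b) we write $CD=C\otimes D$.

\subsection{Normal quantum subgroups}

A \define{subgroup} $N$ of $G$ is a surjection of CQG algebras $\pi:A\to B=\cO(N)$. Every irreducible of $N$ occurs in the restriction of an irreducible of $G$. The subgroup is \define{normal} if, for each irreducible $X$ of $G$, the space $X^N$ of $N$-fixed vectors is $0$ or $X$; this agrees with the definition by coset spaces \cite[2.1]{W1}. In that case $C=\cO(G/N)$ is the span of the coefficients of the representations that are trivial on $N$, and for every $X$ the space $X^N$ is a $G$-subrepresentation over $C$.

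We need two standard facts, for which see \cite[4.4]{W1}, \cite[\S1.2]{C1} and \cite{C3}. First, with $C^+=\ker(\varepsilon|_C)$,
\begin{equation}\label{eq.kernel}
\ker\pi=AC^+=C^+A.
\end{equation}
Second, $N\mapsto\cO(G/N)$ is a bijection from the normal subgroups to the \define{ad-invariant} subalgebras, those stable under the action $a\triangleright c=a_1cS(a_2)$ of $A$. Central subalgebras and tensor factors of $A$ are ad-invariant. So are the intersection of a family of ad-invariant subalgebras and the algebra it generates.

\begin{lemma}\label{lem.span}
With this notation, if $D\subseteq A$ is a CQG subalgebra and $\pi(D)=B$, then $A=CD$.
\end{lemma}
\begin{proof}
Any irreducible $X$ of $G$ has an $N$-constituent in common with some $Y$ over $D$. Then $W=(X\otimes\ol Y)^N$ is non-zero and over $C$, and $X\le W\otimes Y$ by Frobenius reciprocity.
\end{proof}

\begin{de}
A compact quantum group $G$ is \define{simple} if it is non-trivial and its only normal subgroups are $G$ and the trivial one. It is \define{connected} if $\bC$ is the only finite-dimensional CQG subalgebra of $\cO(G)$. It is \define{perfect} if it has no non-trivial one-dimensional representations.
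\end{de}

Simplicity is meant as in \cite{C1,C2}, and connectedness as in \cite{W1}; for compact groups the latter has its usual meaning. The \define{absolutely simple} quantum groups of \cite[3.3]{W1} are those that are simple, connected and perfect, and are matrix quantum groups in the sense that $\cO(G)$ is finitely generated.

\subsection{Centers}

This material comes from \cite[\S2]{C2}; see also \cite[\S3]{GeN}. A \define{grading} for $G$ is a map $\deg$ from the irreducibles to a group such that $\deg Z=\deg X\deg Y$ whenever $Z\le X\otimes Y$. Let $A_\ad\subseteq A$ be the CQG subalgebra generated by the coefficients of all $X\otimes\ol X$ with $X$ irreducible. Every grading is trivial on the irreducibles over $A_\ad$, and there is one that is trivial on no others.

We recall its construction. Call irreducibles $Y,Y'$ equivalent if $Y\le W\otimes Y'$ for some $W$ over $A_\ad$, or equivalently if $Y\otimes\ol{Y'}$ is over $A_\ad$. Any two constituents $Z,Z'$ of a product $X\otimes Y$ of irreducibles are equivalent, because $Z\le X\otimes\ol X\otimes Z'$. Hence $X\otimes W\otimes\ol X$ is over $A_\ad$ for $W=Y\otimes\ol Y$, and then for every $W$ over $A_\ad$. It follows that $\otimes$ induces a group structure on the set $\Gamma$ of equivalence classes, and we let $\deg X$ be the class of $X$.

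The map $A\to\bC\Gamma$, $u^X_{ij}\mapsto\delta_{ij}\deg X$, defines a normal subgroup $Z(G)$, the \define{center} of $G$, with $\cO(G/Z(G))=A_\ad$. We call $G$ \define{centerless} if $A_\ad=A$, that is, if all gradings for $G$ are trivial.

\section{Statements and proofs}\label{se.main}

Here is the structure theorem in full.

\begin{theorem}\label{th.main}
Let $G$ be a connected compact quantum group and $P=G/Z(G)$. Let $\Lambda$ be the group of group-like elements that are central in the algebra $\cO(P)$, and $P_0$ the normal subgroup of $P$ with $\cO(P/P_0)=\bC\Lambda$.
\begin{enumerate}
\item[(a)] $P/P_0$ is a compact connected abelian group, and $P_0$ is a direct product $\prod_{i\in I}G_i$ of centerless simple compact quantum groups.
\item[(b)] The normal subgroups of $P_0$ are exactly the subproducts $\prod_{i\in J}G_i$ for $J\subseteq I$, and they are all normal in $P$. In particular the decomposition is unique.
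\item[(c)] If $G$ is perfect, then $G/Z(G)=\prod_{i\in I}G_i$ and every $G_i$ is connected and perfect.
\end{enumerate}
\end{theorem}

We begin with a construction that does not need connectedness. Let $N$ be a normal subgroup of a compact quantum group $G$, with $\pi:A\to B$ and $C=\cO(G/N)$ as before. For a representation $X$ of $G$, put
\[
L_X=\{(\id\otimes\phi\pi)(u^X)\ |\ \phi:B\to\bC\text{ linear}\}\subseteq\End(X).
\]
If $X=\bigoplus_V V\otimes M_V$ is the decomposition into non-zero $N$-isotypic components, then $L_X=\bigoplus_V\End(V)\otimes 1$, by linear independence of matrix coefficients.

\begin{lemma}\label{lem.commute}
Each $L_X$ is an $A$-subcomodule of $\End(X)$. The coefficients of the $L_X$, for $X$ irreducible, generate a CQG subalgebra $D\subseteq A$ which commutes with $C$ and satisfies $\pi(D)=B_\ad$.
\end{lemma}
\begin{proof}
Fix $\phi$ and define $\lambda:A\to A$ by $\lambda(a)=\phi(\pi(a_2))\,a_1S(a_3)$. On the subcoalgebra $C$ we have $\pi=\varepsilon(\cdot)1$. So for $a\in A$ and $c\in C$,
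\[
\lambda(ac)=\phi(\pi(a_2))\,a_1c_1S(c_2)S(a_3)=\varepsilon(c)\lambda(a),\qquad \lambda(ca)=c_1\lambda(a)S(c_2).
\]
By the first identity $\lambda$ vanishes on $AC^+$. By \eqref{eq.kernel} it therefore factors through $\pi$ and vanishes on $C^+A$. The second identity now reads $c_1\lambda(a)S(c_2)=\varepsilon(c)\lambda(a)$, whence
\[
c\lambda(a)=c_1\lambda(a)S(c_2)c_3=\lambda(a)c.
\]
For $f=(\id\otimes\phi\pi)(u^X)$, formula \eqref{eq.alpha} gives $\alpha(f)=(\id\otimes\lambda)(u^X)$. This lies in $L_X\otimes\lambda(A)$, since $\lambda$ factors through $\pi$ and $(\id\otimes\pi)(u^X)\in L_X\otimes B$. Hence $L_X$ is a subcomodule whose coefficients commute with $C$.

As $L_X$ is closed under adjoints, its coefficients span a $*$-closed subcoalgebra, so $D$ is a CQG subalgebra. Finally, $L_X$ restricts to $N$ as $\bigoplus_V V\otimes\ol V$, and every irreducible $V$ of $N$ occurs for some irreducible $X$. Thus $\pi(D)=B_\ad$.
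\end{proof}

We keep the notation $D$ from now on. For $N=G$ it is the algebra of coefficients of the adjoint coaction, as in \cite{C2,CK}. For classical groups it consists of the functions on the image of $G$ in $\mathrm{Aut}(N)$, while $C\cap D$ consists of those on the image in $\mathrm{Out}(N)$. The lemma shows that $C\cap D$ is always commutative, a statement in the same spirit as the absence of quantum automorphisms of finite quantum groups \cite{KSW}. It already restricts extensions severely.

\begin{proposition}
If $N$ is centerless and $\cO(G/N)$ has no central subalgebra other than $\bC$, then $G\cong N\times G/N$. This applies whenever $N$ and $G/N$ are simple, $N$ is not the dual of a discrete group, and $G/N$ is not a compact group.
\end{proposition}
\begin{proof}
The subalgebra $C\cap D$ is central in $C$, so it equals $\bC$. Lemmas~\ref{lem.inj} and~\ref{lem.span} show that $A=C\otimes D$ and that $\pi:D\to B$ is bijective. For the last sentence, note that $Z(N)$ is normal in $N$ and that central subalgebras of $C$ are ad-invariant in $C$.
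\end{proof}

The next two lemmas use connectedness to control centers. The first sharpens, in the connected case, the Clifford theory of \cite{DKSS}.

\begin{lemma}\label{lem.clifford}
Let $N$ be a normal subgroup of a connected compact quantum group $G$.
\begin{enumerate}
\item[(a)] Every irreducible of $G$ restricts to a multiple of a single irreducible of $N$.
\item[(b)] Every normal subgroup of $N$ is normal in $G$.
\item[(c)] $\pi(A_\ad)=B_\ad$. In particular, if $G$ is centerless then so is $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The commutative CQG algebra $C\cap D$ is $\cO(H)$ for a compact group $H$, which is connected because $G$ is. Let $X$ be irreducible. The space $(L_X)^N=L_X\cap\End_N(X)$ is the span of the $N$-isotypic projections of $X$. It is a subcomodule over both $C$ and $D$, so $H$ acts on it continuously by algebra automorphisms. A connected group must fix each of the finitely many minimal projections. These projections therefore lie in $\End_G(X)=\bC$, which proves (a).

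Write $X|_N\cong V^{\oplus m}$. If $N'$ is normal in $N$, then $V^{N'}$ is $0$ or $V$, so $X^{N'}$ is $0$ or $X$. This is (b). Part (c) holds because $X\otimes\ol X$ restricts to a multiple of $V\otimes\ol V$, and every $V$ arises in this way.
\end{proof}

\begin{lemma}\label{lem.center}
If $G$ is connected, then $G/Z(G)$ is centerless.
\end{lemma}
\begin{proof}
Fix a grading for $G/Z(G)$ and an irreducible $X$ of $G$. The algebra $E=\End(X)=X\otimes\ol X$ is a comodule over $A_\ad$. Let $E_\gamma$ be the sum of its irreducible subcomodules of degree $\gamma$, and $F$ the finite set of those $\gamma$ with $E_\gamma\ne0$. Then $E=\bigoplus_{\gamma\in F}E_\gamma$, with $1\in E_1$, $E_\gamma E_\delta\subseteq E_{\gamma\delta}$ and $E_\gamma^*=E_{\gamma^{-1}}$. Since the coefficients of the various $E$ generate $A_\ad$, it suffices to prove that $|F|=1$.

For $\gamma\in F$, choose a basis $(w_j)$ of $E_\gamma$ whose matrix of coefficients is unitary. Then $\sum_jw_jw_j^*$ is positive, non-zero and fixed by $\alpha$. It is thus a scalar, and after rescaling it equals $1$. Consequently the action map
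\[
E_\gamma\otimes_{E_1}X\to X,
\]
which is colinear and left $E_1$-linear, is bijective, with inverse $x\mapsto\sum_jw_j\otimes w_j^*x$.

Now consider the quotient comodule $W=\ol X\otimes_{E_1}X$ of $\ol X\otimes X$. It maps onto the trivial comodule by evaluation, and
\[
W\otimes W=\ol X\otimes_{E_1}E\otimes_{E_1}X=\bigoplus_{\gamma\in F}\ol X\otimes_{E_1}E_\gamma\otimes_{E_1}X\cong W^{\oplus|F|}.
\]
So $\dim W=|F|$, and the coefficients of $W$ span a finite-dimensional sub-bialgebra of $A$. A finite-dimensional sub-bialgebra of a Hopf algebra is stable under the antipode, so this is a CQG subalgebra. By connectedness, $W$ is a multiple of the trivial representation. But the trivial representation occurs only once in $\ol X\otimes X$, so $|F|=1$.
\end{proof}

We turn to the group $H$ with $\cO(H)=C\cap D$. For classical groups it is trivial by a theorem of Iwasawa: a connected group of automorphisms of a compact group consists of inner automorphisms. There is a quantum version in \cite{CP}, in which an automorphism counts as inner if it fixes the class of every irreducible. We need more, namely triviality of the action on the tensor category. This can fail for tori, but the following lemma yields it for semisimple groups. Applying partial traces to a cocycle identity is familiar from proofs of Ocneanu rigidity \cite{ENO}, and \eqref{eq.harmonic} below is harmonicity in the sense of \cite{NY}.

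\begin{lemma}\label{lem.rigid}
Let $N$ be a compact quantum group and $\fk$ a compact semisimple real Lie algebra. Suppose given, for all representations $U,V$ of $N$, Lie algebra homomorphisms $\omega_{U,V}:\fk\to\End_N(U\otimes V)$ with skew-adjoint values, natural in $U$ and $V$, such that
\begin{equation}\label{eq.cocycle}
\omega_{U,V}\otimes1+\omega_{U\otimes V,W}=1\otimes\omega_{V,W}+\omega_{U,V\otimes W}.
\end{equation}
Then $\omega=0$.
\end{lemma}
\begin{proof}
For irreducible $W$, choose an isometric intertwiner $r_W:\bC\to W\otimes\ol W$ and define the partial trace
\[
\tr_W:\End_N(V\otimes W)\to\End_N(V),\qquad \tr_W(f)=(1\otimes r_W^*)(f\otimes1)(1\otimes r_W).
\]
It is unital and positive, is compatible with direct sums in $V$, and satisfies $\tr_W(1\otimes f)=1\otimes\tr_W(f)$. When $V$ is irreducible it is scalar-valued. It is then the normalized categorical trace of $V\otimes W$, which is a faithful tracial state \cite[\S2.2]{NT}.

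Since $\fk=[\fk,\fk]$, the values of $\omega_{V,W}$ are sums of commutators. Hence $\tr_W\circ\,\omega_{V,W}=0$ for irreducible $V$, and by naturality for all $V$. Applying $\tr_W$ to \eqref{eq.cocycle} gives
\begin{equation}\label{eq.harmonic}
\omega_{U,V}=\tr_W\circ\,\omega_{U,V\otimes W}.
\end{equation}

Fix an irreducible $U$ and $\xi\in\fk$, and consider the self-adjoint operators $h_V=\sqrt{-1}\,\omega_{U,V}(\xi)$. Note that $h_\bC=0$, because $\End_N(U)$ is commutative. If $V$ and $Z\le U\otimes V$ are irreducible, then $V\le\ol U\otimes Z$, so $\dim Z\ge\dim V/\dim U$. The multiplicity of $Z$ in $U\otimes V$ is therefore at most $(\dim U)^2$. This bounds the sizes of the matrix blocks of $\End_N(U\otimes V)$ independently of $V$. A semisimple Lie algebra has only finitely many representations of each dimension up to equivalence, so the eigenvalues of all the $h_V$ together form a finite set.

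Let $m$ be the largest of these eigenvalues, attained at an irreducible $V$. By naturality $h_{V\otimes\ol V}\le m$, and $h_{V\otimes\ol V}(1\otimes r_V)=(1\otimes r_V)h_\bC=0$. With $e=r_Vr_V^*$, this gives
\[
h_{V\otimes\ol V}\le m(1-1\otimes e).
\]
Apply $\tr_{\ol V}$ and use \eqref{eq.harmonic}. We get $h_V\le m(1-\delta)$, where $\delta=\tr_{\ol V}(e)$ is a strictly positive scalar. Since $m$ is an eigenvalue of $h_V$, it follows that $m\le0$. Thus $h_{V'}\le 0$ for every $V'$, and the same argument for $-\xi$ gives $h_{V'}=0$. Reducible $U$ are covered by naturality.
\end{proof}

\begin{proposition}\label{prop.split}
Let $G$ be a compact quantum group and $K$ a compact connected semisimple Lie group. Suppose that $\cO(K)$ is a central subalgebra of $A=\cO(G)$ and that the corresponding normal subgroup $N$ is centerless. Then $A=\cO(K)\otimes A'$ for a CQG subalgebra $A'$.
\end{proposition}
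\begin{proof}
(1) \emph{An action of $K$ on intertwiners.} For representations $X,Y$ of $G$, the comodule $\Hom_N(X,Y)=\Hom(X,Y)^N$ is over $\cO(K)$. So $K$ acts on it, with fixed points $\Hom_G(X,Y)$. These actions respect composition and adjoints. They also respect tensor products: if $f:X\to Y$ and $f':X'\to Y'$ are $N$-intertwiners, then centrality of $\cO(K)$ gives
\[
\alpha(f\otimes f')=u^Y_{13}\,f_1\,\alpha(f')_{23}\,(u^X_{13})^*=\alpha(f)_{13}\,\alpha(f')_{23}.
\]

The Lie algebra $\fk$ of $K$ acts by $*$-derivations on the finite-dimensional $C^*$-algebra $R=\End_N(X)$. Every $*$-derivation of $R$ is implemented by a unique element of $[R,R]$, and that element is skew-adjoint. As $\fk=[\fk,\fk]$, there is a unique Lie algebra homomorphism $t_X:\fk\to R$ implementing the action. The two coordinate projections of $X\oplus Y$ are $K$-fixed, so uniqueness gives $t_{X\oplus Y}=t_X\oplus t_Y$. Hence
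\begin{equation}\label{eq.t}
\xi\cdot f=t_Y(\xi)f-f\,t_X(\xi)\qquad(\xi\in\fk,\ f\in\Hom_N(X,Y)).
\end{equation}

(2) \emph{Compatibility of $t$ with tensor products.} Put
\[
\omega_{X,Y}=t_{X\otimes Y}-t_X\otimes1-1\otimes t_Y.
\]
This satisfies \eqref{eq.cocycle}. Substituting \eqref{eq.t} into $\xi\cdot(f\otimes f')=(\xi\cdot f)\otimes f'+f\otimes(\xi\cdot f')$ shows that $\omega$ is natural with respect to $N$-intertwiners. In particular, the values of $\omega_{X,Y}$ commute with those of $t_X\otimes1+1\otimes t_Y$. Since this last map and $t_{X\otimes Y}$ are Lie algebra homomorphisms, so is $\omega_{X,Y}$.

Any representations $U,V$ of $N$ admit isometric $N$-intertwiners $f:U\to X$ and $f':V\to Y$ into representations of $G$. Set $\omega_{U,V}=(f\otimes f')^*\omega_{X,Y}(f\otimes f')$. By naturality this is independent of the choices, and it inherits all the hypotheses of Lemma~\ref{lem.rigid}. We conclude that $\omega=0$.

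(3) \emph{Integration.} The map $t_X$ integrates to a unitary representation $\tau_X$ of the universal cover $\widetilde K$ on $X$, by $N$-intertwiners. By \eqref{eq.t} and (2),
\begin{equation}\label{eq.tau}
k\cdot f=\tau_Y(k)f\,\tau_X(k)^{-1},\qquad\tau_{X\otimes Y}(k)=\tau_X(k)\otimes\tau_Y(k).
\end{equation}
Let $z$ be in the kernel of $\widetilde K\to K$. The operators $\tau_X(z)$ commute with all $N$-intertwiners, so they act on every copy of an irreducible $V$ of $N$ by one scalar $\chi(V)\in\bS^1$. By the second identity in \eqref{eq.tau}, $\chi$ is a grading for $N$, hence trivial. So each $\tau_X$ is a representation of $K$. If $W$ is over $\cO(K)$, then \eqref{eq.tau} applied to $W=\Hom_N(\bC,W)$ shows that $\tau_W$ is the given representation of $K$ on $W$.

(4) \emph{The complement.} By \eqref{eq.tau}, $G$-intertwiners commute with $\tau$. The class of $X$ with $\tau_X$ trivial is therefore closed under sums, subrepresentations and tensor products. It is closed under duals because the evaluation pairing is $\tau$-invariant and non-degenerate. Let $A'$ be the corresponding CQG subalgebra. By (3), $A'\cap\cO(K)=\bC$.

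Let $V$ be an irreducible of $N$, and choose a representation $X$ of $G$ whose $V$-isotypic component $X_V$ is non-zero. This component is $\tau_X$-invariant. Let $W$ be the representation of $K$ dual to it, regarded as a representation of $G$. The projection $p=\int_K\tau_{X\otimes W}(k)\,dk$ is a $K$-fixed element of $\End_N(X\otimes W)$, hence a $G$-intertwiner. Its range is over $A'$ and contains $p(X_V\otimes W)$, a non-zero multiple of $V$. Thus $A'$ surjects onto $\cO(N)$, and Lemmas~\ref{lem.span} and~\ref{lem.inj} give $A=\cO(K)\otimes A'$.
\end{proof}

\begin{proposition}\label{prop.abelian}
Let $N$ be a normal subgroup of a connected centerless compact quantum group $G$. Then $A=CD$, and $C\cap D$ is spanned by group-like elements that are central in $A$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem.clifford}(c) every normal subgroup of $G$ is centerless. So $\pi(D)=B$, and $A=CD$ by Lemma~\ref{lem.span}. The subalgebra $C\cap D=\cO(H)$ commutes with $C$ and with $D$, and is therefore central. It remains to show that the compact connected group $H$ is abelian.

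If it is not, then it has a non-abelian Lie quotient, and hence a non-trivial connected semisimple Lie quotient $K$. Proposition~\ref{prop.split} gives $A=\cO(K)\otimes A'$. Every irreducible of $G$ is then of the form $Y\otimes W$, with $Y$ over $A'$ and $W$ over $\cO(K)$. As $\cO(K)\subseteq C$, the representation $W$ is trivial on $N$. So $L_{Y\otimes W}=L_Y\otimes1$, which by \eqref{eq.alpha} is isomorphic to $L_Y$ as a comodule. It follows that $D\subseteq A'$. This contradicts $\cO(K)\subseteq D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
The quantum group $P$ is connected because $\cO(P)\subseteq\cO(G)$, and centerless by Lemma~\ref{lem.center}. Connectedness makes the abelian group $\Lambda$ torsion-free, so its Pontryagin dual $P/P_0$ is connected. By Lemma~\ref{lem.clifford}, $P_0$ is centerless and its normal subgroups are normal in $P$. Write $\rho:\cO(P)\to A_0=\cO(P_0)$ for the restriction map.

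(1) \emph{Every ad-invariant subalgebra of $A_0$ is a tensor factor.} Let $N$ be a normal subgroup of $P_0$, given by $\pi_0:A_0\to\cO(N)$. Let $C,D\subseteq\cO(P)$ be the subalgebras attached to $N$ as a normal subgroup of $P$. By Proposition~\ref{prop.abelian}, $A_0$ is the product of the commuting subalgebras $\rho(C)$ and $\rho(D)$.

An irreducible $V$ over $\rho(D)$ occurs in the restriction of an irreducible $Y$ over $D$. If $V^N\ne0$, then $Y^N\ne0$, so $Y$ is over $C\cap D$. By Proposition~\ref{prop.abelian} this is contained in $\bC\Lambda$, so $V$ is trivial. Lemma~\ref{lem.inj}(a) now shows that $\pi_0$ is injective on $\rho(D)$. On $\rho(C)$ it takes scalar values, so $\rho(C)\cap\rho(D)=\bC$. Thus $A_0=\rho(C)\otimes\rho(D)$, and the behavior of $\pi_0$ on the two factors shows that $\cO(P_0/N)=\rho(C)$.

For each ad-invariant $E\subseteq A_0$, fix a decomposition $A_0=E\otimes E'$. We record three consequences.
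\begin{itemize}
\item If $F\supseteq E$ is ad-invariant, then $F=E\otimes(F\cap E')$. Indeed, suppose $X\otimes Y$ is over $F$, with $X$ and $Y$ irreducibles over $E$ and $E'$. Then $Y\le\ol X\otimes X\otimes Y$ is over $F$.
\item A subalgebra of $E$ that is ad-invariant in $E$ is ad-invariant in $A_0$, since $E'$ commutes with it. So if $E$ is \define{minimal}, by which we mean minimal among the ad-invariant subalgebras other than $\bC$, then it is the algebra of a simple quantum group.
\item $E=E_\ad$, because $A_0=(A_0)_\ad=E_\ad\otimes E'_\ad$.
\end{itemize}

(2) \emph{Every ad-invariant $F\ne\bC$ contains a minimal one.} Choose a non-trivial irreducible $X$ over $F$. By Zorn's lemma there is an ad-invariant $E\subseteq F$ maximal with the property that $X$ is not over $E$. Then $F\cap E'\ne\bC$. If it were not minimal, it would split as $F_1\otimes F_2$ with both factors ad-invariant and different from $\bC$. By maximality $X$ would be over $(E\otimes F_1)\cap(E\otimes F_2)=E$, a contradiction.

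(3) \emph{The decomposition.} By Zorn's lemma again, choose a maximal family $(A_i)_{i\in I}$ of pairwise commuting minimal subalgebras for which multiplication $\bigotimes_IA_i\to A_0$ is injective. The image $E$ is ad-invariant. If $E'\neq\bC$, then (2) would let us enlarge the family. So $A_0=\bigotimes_IA_i$, and $A_i=\cO(G_i)$ with $G_i$ simple and centerless. This proves (a).

(4) \emph{Uniqueness.} Write $A_J=\bigotimes_{i\in J}A_i$. Given an ad-invariant $E$, let $J=\{i\ |\ A_i\subseteq E\}$, so that $E\cap A_i=\bC$ for $i\notin J$. If $X=\bigotimes X_i$ is an irreducible over $E$, then $X_i\otimes\ol{X_i}\le X\otimes\ol X$ is over $E\cap A_i$. Hence $X\otimes\ol X\cong\bigotimes(X_i\otimes\ol{X_i})$ is over $A_J$. We obtain $E=E_\ad\subseteq A_J\subseteq E$, which proves (b).

Finally, if $G$ is perfect then $\Lambda$ is trivial and $P_0=P$. Each $A_i$ is then a CQG subalgebra of $\cO(G)$, which gives (c).
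\end{proof}

If $\cO(G)=\bigotimes_I A_i$ is finitely generated, then $I$ is finite and each $A_i$, being a quotient of $\cO(G)$, is finitely generated. In Wang's terminology we therefore have the exact counterpart of the classical statement about Lie groups of adjoint type.

\begin{corollary}
Every connected, perfect and centerless compact matrix quantum group is, in a unique way, a finite direct product of absolutely simple compact quantum groups. \qed
\end{corollary}

The theorem also governs the normal subgroups of $G$ itself.

\begin{corollary}\label{co.normal}
Let $G$ be connected and perfect, with $G/Z(G)=\prod_{i\in I}G_i$. For every normal subgroup $N$ of $G$ there is a subset $J\subseteq I$ such that
\[
(G/N)/Z(G/N)\cong\prod_{i\in J}G_i,\qquad N/Z(N)\cong\prod_{i\notin J}G_i.
\]
If $G/Z(G)$ is simple, then every proper normal subgroup of $G$ is contained in $Z(G)$.
\end{corollary}
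\begin{proof}
Let $C=\cO(G/N)$. The subalgebra $C\cap A_\ad$ is ad-invariant in $A_\ad$, so it equals some $A_J$. Then $A_J=(A_J)_\ad\subseteq C_\ad\subseteq A_J$, which is the first isomorphism. The map $\pi$ takes scalar values on $A_J$ and is injective on $A_{I\setminus J}$ by Lemma~\ref{lem.inj}(a). So Lemma~\ref{lem.clifford}(c) gives the second.

Suppose $|I|=1$. If $J=I$, then $A_\ad\subseteq C$, and $N$ is contained in $Z(G)$ by \eqref{eq.kernel}. If $J$ is empty, all irreducibles over $C$ are one-dimensional, so $C=\bC$ and $N=G$.
\end{proof}

We come now to the questions of \cite{C1}. Call $R_+(G)$ a \define{non-trivial tensor product} if it has two commuting sub-semirings, each spanned by at least two irreducibles and closed under duals, such that multiplication is a bijection from pairs of their irreducibles onto the irreducibles of $G$. The following contains the second theorem of the introduction.

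\begin{theorem}\label{th.fusion}
Let $G$ be non-trivial, connected and perfect.
\begin{enumerate}
\item[(a)] $G$ is simple if and only if it is centerless and is not a direct product of two non-trivial compact quantum groups.
\item[(b)] All compact quantum groups with fusion semiring isomorphic to $R_+(G)$ are simple if and only if $R_+(G)$ has no non-trivial grading and is not a non-trivial tensor product.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $G$ is perfect and non-trivial, $Z(G)\ne G$. So if $G$ is simple it is centerless, and clearly it is not a product. The converse in (a) follows from Theorem~\ref{th.main}(c).

Being connected, perfect or centerless depends only on the fusion semiring; for perfectness, note that the one-dimensional representations are its invertible elements. So (a) shows that the conditions in (b) are sufficient, and that the first of them is necessary. If $R_+(G)$ is a non-trivial tensor product, let $C_1,C_2\subseteq\cO(G)$ correspond to the two sub-semirings. The abstract tensor product $C_1\otimes C_2$ is then a non-simple CQG algebra with the same fusion semiring.
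\end{proof}

\begin{ex}
The main theorem of \cite{C1} is a special case. For $Q$ of size at least $2$, the irreducibles $r_x$ of the free unitary group $A_u(Q)$ are indexed by binary words, and $r_xr_y=\sum_{x=ag,\,y=g^*b}r_{ab}$, where $*$ reverses a word and exchanges the letters \cite{Ban}. So the quantum group is connected and perfect. For non-empty $x$, the product $r_xr_{x^*}$ contains $r_{01}$ or $r_{10}$. In a non-trivial tensor decomposition of the fusion semiring of the quotient by the center, one factor would thus contain $r_{01}$ and the other $r_{10}$. These do not commute, so that quotient is simple.
\end{ex}

\begin{ex}\label{ex.twist}
Let $A_1$ and $A_2$ be copies of $\cO(SO(3))$. Grade each by $\bZ^2$ using left and right weights for a maximal torus, so that in a weight basis the coefficient $u_{mn}$ has degree $(m,n)$. For $q\in\bS^1$, let $A^q$ be the coalgebra $A_1\otimes A_2$ with the $*$-algebra structure in which $A_1$ and $A_2$ are $*$-subalgebras, $ab=a\otimes b$, and
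\[
ba=q^{mm'-nn'}ab
\]
for $a\in A_1$ of degree $(m,n)$ and $b\in A_2$ of degree $(m',n')$. The maps $\Delta$ and $\varepsilon$ respect this relation, and $A^q$ is spanned by the coefficients of the unitary matrices $u^X_{13}u^Y_{23}$. So it is a CQG algebra; it is one of Rieffel's deformations \cite{Rie} of $SO(3)\times SO(3)$.

Characters of representations are sums of elements of degrees $(m,m)$, so they multiply as in the undeformed algebra. The fusion semiring is therefore independent of $q$. In particular $A^q$ is connected, perfect and centerless, and its only CQG subalgebras are $\bC$, $A_1$, $A_2$ and $A^q$. For $q\ne1$, non-zero elements of degree $(1,0)$ in $A_1$ and $A_2$ do not commute. By Theorem~\ref{th.fusion}(a), $A^q$ is simple exactly when $q\ne1$, and so $A_1$ is ad-invariant exactly when $q=1$. Thus neither simplicity nor ad-invariance is determined by fusion rules.
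\end{ex}

It remains to show that the abelian quotient in Theorem~\ref{th.main} cannot be dispensed with. A product of centerless simple quantum groups has no central group-like element other than $1$: a non-trivial component of such an element would generate a central subalgebra of its factor, making that factor a group algebra. So it is enough to find a connected $G$ with $\Lambda\ne\{1\}$.

\begin{ex}\label{ex.torus}
Let $\Gamma=\langle x,y\rangle$ be the integer Heisenberg group, with central element $z=xyx^{-1}y^{-1}$. The involutive automorphism $s$ inverting $x$ and $y$ fixes $z$. Let $e_0,e_1$ be the minimal projections of $\cO(\bZ/2)$, and define $H=\widehat\Gamma\rtimes\bZ/2$ by
\[
\cO(H)=\bC\Gamma\otimes\cO(\bZ/2),\qquad\Delta(\gamma e_i)=\sum_{j+k=i}\gamma e_j\otimes s^j(\gamma)e_k.
\]
It has unitary representations $U_\gamma=(s^i(\gamma)e_{i+j})_{i,j\in\bZ/2}$ with characters $(\gamma+s(\gamma))e_0$. Hence $U_{s(\gamma)}\cong U_\gamma$ and $U_{\gamma\delta}\le U_\gamma\otimes U_\delta$. The elements $z^{\pm1}$ are central group-likes, and $z^{\pm1}\le U_{z^{\pm1}}$. Since $z^{-1}=xy^{-1}x^{-1}y$, both occur in $(U_x\otimes U_y)^{\otimes2}$.

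To obtain a connected example we use Bichon's free wreath product $H\wr_*S_4^+$ \cite{Bic}. Its CQG algebra is generated by four copies $\nu_i(\cO(H))$ and the magic unitary $(v_{ij})$ of $S_4^+$, subject to $\nu_i(a)v_{ij}=v_{ij}\nu_i(a)$, and $\Delta(\nu_i(a))=\sum_j\nu_i(a_1)v_{ij}\otimes\nu_j(a_2)$. A representation $U=(u_{kl})$ of $H$ gives a representation $r(U)=(\nu_i(u_{kl})v_{ij})$ on $\bC^4\otimes U$. The assignment $r$ is additive, and the diagonal embedding $\bC^4\to\bC^4\otimes\bC^4$ shows that $r(U\otimes U')\le r(U)\otimes r(U')$.

Let $A=\cO(G)$ be the quotient in which the four elements $\nu_i(z)$ are identified with a single one, again called $z$. The comultiplication descends, and $z$ is a central group-like of $A$. It has infinite order, as is seen from the algebra map $A\to\cO(H)$ given by $\nu_i(a)\mapsto a$ and $v_{ij}\mapsto\delta_{ij}$.

The normal subgroup corresponding to $\bC[z^{\pm1}]$ is $N=H_0\wr_*S_4^+$, where $H_0$ is the compact Lie group $(\bS^1)^2\rtimes\bZ/2$. By \cite{LT}, the irreducibles of $N$ are indexed by the words in the irreducibles of $H_0$, the tensor product of two words contains their concatenation, and $r(U)$ is irreducible for every non-trivial irreducible $U$ of $H_0$. In particular $N$ is connected. A finite-dimensional CQG subalgebra of $A$ thus has trivial image in $\cO(N)$, so it lies in $\bC[z^{\pm1}]$ and equals $\bC$. Hence $G$ is connected.

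The representations $r(U_x)$ and $r(U_y)$ of $G$ are irreducible, because their restrictions to $N$ are. Both $z$ and $z^{-1}$ occur in $(r(U_x)\otimes r(U_y))^{\otimes2}$, since $z^{\pm1}\le r(z^{\pm1})$. So they have the same degree in every grading. Therefore $z^2\in A_\ad$, and $z^2$ is a non-trivial element of $\Lambda$.
\end{ex}

Centers and simplicity make sense for all cosemisimple Hopf algebras, which is the setting of \cite{C2}. Our proof depends on the $*$-structure, above all through the maximum principle in Lemma~\ref{lem.rigid}. This leaves the following open.

\begin{question}
Does Theorem~\ref{th.main} hold for every complex cosemisimple Hopf algebra without non-trivial finite-dimensional Hopf subalgebras?
\end{question}

\end{document}
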